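\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\BB}{\mathfrak{B}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Multi-solitons for $1$d NLS in the energy space]{Multi-Solitons for the One-Dimensional $L^2$-Supercritical NLS in the Energy Space: Asymptotic Stability and Failure of Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

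\begin{document}
\begin{abstract}
We study multi-solitons of the equation
\[
i\partial_t\psi+\partial_x^2\psi+|\psi|^{2k}\psi=0,\qquad x\in\R,\quad k>2 .
\]
Chen and Moutinho proved that a sum of $m$ well-separated solitons with distinct velocities is asymptotically stable on a Lipschitz manifold of codimension $m$, for $k>\frac{11}4$ and perturbations in a weighted space. We construct this manifold for every $k>2$ in $H^1(\R)$, with no weight. A solution on it splits into modulated solitons, a free wave, and one further term for each soliton, which travels with that soliton and tends to zero uniformly. Nearby solutions off the manifold leave a fixed neighborhood of the multi-solitons.

If $x\psi(0)\in L^2$, the further terms vanish in the limit, and the convergence rate $t^{-1/4}$ of Chen and Moutinho holds for all $k>2$. In $H^1$ these terms cannot be omitted. For every $k>2$ we construct solutions on the manifold of a single soliton whose radiation does not scatter.
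\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
This paper concerns solutions of
\begin{equation}\label{NLS}
i\partial_t\psi+\partial_x^2\psi+|\psi|^{2k}\psi=0,\qquad x\in\R,\quad k>2,
\end{equation}
which are close to a sum of solitary waves. The Cauchy problem is locally well-posed in $H^1(\R)$, and the flow conserves
\[
M(\psi)=\int|\psi|^2,\qquad P(\psi)=\im\int\bar\psi\psi_x,\qquad E(\psi)=\int|\psi_x|^2-\frac{|\psi|^{2k+2}}{k+1}.
\]
The ground state $\phi(x)=(k+1)^{\frac1{2k}}\sech^{\frac1k}(kx)$ solves $-\phi''+\phi=\phi^{2k+1}$. With $\phi_\alpha(x)=\alpha^{1/k}\phi(\alpha x)$, it gives the solitons
\[
e^{i(\frac{vx}2-\frac{v^2t}4+\alpha^2t+\gamma)}\phi_\alpha(x-vt-y).
\]
Each of them has one exponentially growing mode, so a sum of $m$ solitons can be stable only in codimension $m$. Solutions converging to such a sum were constructed by C\^ote, Martel and Merle \cite{CMM}.

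For one soliton, Krieger and Schlag \cite{KS} proved asymptotic stability and scattering on a Lipschitz hypersurface of a weighted space, for all $k>2$. Cuccagna \cite{Cu} removed the weight for even solutions, where the soliton cannot move; he obtained an invariant set containing a graph that is not shown to be continuous. For the three-dimensional cubic equation, Beceanu \cite{Be} obtained the manifold and scattering with neither weights nor symmetry. For subcritical powers on the line, see Cuccagna and Maeda \cite{CuMa} and the references there.

For several solitons, asymptotic stability was proved in dimension at least three by Perelman \cite{Pe2} and by Rodnianski, Schlag and Soffer \cite{RSS}, and for Klein--Gordon equations by Chen and Jendrej \cite{CJ}. On the line, Perelman \cite{Pe1} treated two fast stable solitons. Martel, Merle and Tsai \cite{MMT} proved orbital stability in $H^1$ for certain subcritical equations, under a lower bound on the relative velocities.

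The work closest to ours is that of Chen and Moutinho \cite{CM}, which rests on their linear theory \cite{CM1,CM2}. They treat any number of solitons of \eqref{NLS} with distinct velocities. They assume that $k>\frac{11}4$ and that the perturbation $r$ is small in the norm
\[
\norm r_\Sigma=\norm r_{H^1}+\norm{\jb xr}_{L^2}+\norm{\jb xr}_{W^{1,1}} .
\]
The natural question is whether their theorem holds for all $k>2$ with $H^1$ in place of $\Sigma$. We show that the manifold and the stability of the solitons extend to this setting, and that the scattering of the radiation does not.

The obstruction is specific to dimension one. A soliton reflects slow waves almost completely, so it acts on them as a piston. Incoming radiation of finite mass can keep accelerating the soliton for all time, and the soliton then collects the slow waves in front of it. Their mass ends up moving at exactly the final velocity of the soliton, which no free wave can do. Failure of asymptotic completeness for linear equations with time-dependent potentials goes back to Yafaev \cite{Ya}. Decompositions into a free wave and a weakly localized part appear, for defocusing equations with a potential, in the work of Soffer and Stewart \cite{SS}.

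\subsection{Main results}
\subsubsection{Some notations}
Let $[m]=\{1,\dots,m\}$. For $\sigma=\{(v_j,y_j,\alpha_j,\gamma_j)\}_{j\in[m]}$ put
\[
G_jg(x)=\alpha_j^{1/k}e^{i(\frac{v_j}2(x-y_j)+\gamma_j)}g(\alpha_j(x-y_j)),\qquad Q_j=G_j\phi,\qquad \mathcal Q_\sigma=\sum_jQ_j .
\]
We view $L^2(\R;\mathbb C)$ as a real Hilbert space with $(g,h)=\re\int g\bar h$. The linearization of \eqref{NLS} at $e^{it}\phi$ is $w_t=Aw$, where
\[
A=-i\mathcal L,\qquad \mathcal L=-\partial_x^2+1-V,\qquad Vw=\phi^{2k}\big((k+1)w+k\bar w\big).
\]
It has two simple real eigenvalues $\pm\lambda$, $\lambda>0$, with eigenfunctions $Y^\pm$. The corresponding coordinates of $w$ are $b^\pm(w)=(iw,Y^\mp)/(iY^\pm,Y^\mp)$.

We fix parameters $\sigma^0$, with operators $G_j^0$, and assume:
\begin{itemize}
\item[(H1)] $v_1^0>v_2^0>\dots>v_m^0$;
\item[(H2)] $y^0_j-y^0_{j+1}\ge L$ for $j<m$, where $L\ge L_0$.
\end{itemize}
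The constant $L_0$ and the small constants $0<\delta_1\ll\delta$ below depend only on $k$, $m$ and the $\alpha^0_j,v_j^0$. When $m=1$, all terms involving $L$ are to be omitted. Set
\[
\mathcal B=\big\{r\in H^1:\ \norm r_{H^1}<\delta_1,\ b^+((G^0_j)^{-1}r)=0\text{ for all }j\big\},\qquad
\Psi(r,\sa)=\mathcal Q_{\sigma^0}+r+\sum_j\sa_jG^0_jY^+ .
\]
The pairs $(r,\sa)\in\mathcal B\times\R^m$ are coordinates on a neighborhood of $\mathcal Q_{\sigma^0}$ in $H^1$.

\subsubsection{Asymptotic stability}
\begin{theorem}\label{main}
Let $k>2$ and assume \textup{(H1)} and \textup{(H2)}. There is a map $g_\sigma:\mathcal B\to\R^m$ with
\[
|g_\sigma(r)-g_\sigma(\tilde r)|\lesssim\norm{r-\tilde r}_{L^2},\qquad |g_\sigma(r)|\lesssim\norm r_{H^1}^2+e^{-cL},
\]
such that the solution of \eqref{NLS} with $\psi(0)=\Psi(r,g_\sigma(r))$ exists for all $t\ge0$. It can be written as $\psi(t)=\mathcal Q_{\sigma(t)}+u(t)$, with $\sigma\in C^1$, so that the following holds.
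\begin{itemize}
\item[(a)] For every $j$,
\[
\sup_{t\ge0}\norm{u}_{H^1}^2+\int_0^\infty\Big(\norm{\sech(x-y_j)u}_{H^1}^2+|\dot\alpha_j|+|\dot v_j|+|\dot y_j-v_j|\Big)dt\lesssim\norm r_{H^1}^2+e^{-cL}.
\]
In particular, $\alpha_j(t)\to\alpha_{j,\infty}$, and both $v_j(t)$ and $y_j(t)/t$ tend to a limit $v_{j,\infty}$.
\item[(b)] There are $u_+\in H^1$ and $q_j\in L^\infty_tH^1_x$ such that
\[
u(t)=e^{it\partial_x^2}u_++\sum_jq_j(t),\qquad \lim_{t\to\infty}\big\lVert(\partial_x-\tfrac i2v_{j,\infty})q_j(t)\big\rVert_{L^2}=0 .
\]
In particular, $u(t)\to0$ in $L^p$ for $2<p\le\infty$, and in $H^1$ on any bounded neighborhood of $y_j(t)$.
\end{itemize}
\end{theorem}

One weight is enough to recover the conclusion of \cite[Theorem 1.1]{CM}. The weighted norm need not be small.

\begin{theorem}\label{weighted}
In Theorem \ref{main}, suppose also that $xr\in L^2$. Then there are constants $y_{j,\infty}$, $\gamma_{j,\infty}$ such that, for $t\ge0$,
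\[
\Big\lVert\psi(t)-\sum_je^{i(\frac{v_{j,\infty}x}2-\frac{v_{j,\infty}^2t}4+\alpha_{j,\infty}^2t+\gamma_{j,\infty})}\phi_{\alpha_{j,\infty}}(x-v_{j,\infty}t-y_{j,\infty})-e^{it\partial_x^2}u_+\Big\rVert_{H^1}\le\frac C{(1+t)^{1/4}},
\]
and $\norm{u(t)}_{L^\infty}\le C(1+t)^{-1/2}$. Here $C$ depends only on $k$, $\sigma^0$ and a bound for $\norm{xr}_{L^2}$.
\end{theorem}

Without a weight, the terms $q_j$ in Theorem \ref{main} are really present.

\begin{theorem}\label{counter}
Let $k>2$, $m=1$ and $\mathcal Q_{\sigma^0}=\phi$. There are arbitrarily small $r\in\mathcal B$ for which the solution of Theorem \ref{main} satisfies
\[
\inf_{\varepsilon>0}\ \limsup_{t\to\infty}\int_{|x-v_{1,\infty}t|\le\varepsilon t}|u(t,x)|^2\,dx>0 .
\]
Consequently, there is no $h\in L^2$ with $\norm{u(t)-e^{it\partial_x^2}h}_{L^2}\to0$.
\end{theorem}

\begin{remark}
Compared with \cite{CM}, these results make three changes.
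\begin{enumerate}
\item They cover the whole supercritical range $k>2$.
\item Smallness is required only in $H^1$, uniformly in the positions $y_j^0$. As far as we know, Theorem \ref{main} is new even for $m=1$, where \cite{KS} needs weights and \cite{Cu} needs symmetry.
\item They show that the $H^1$ version of the scattering statement is false, and they give the statement that replaces it.
\end{enumerate}
We do not determine the weakest weight that forces scattering. Nor do we reprove the finer pointwise-in-time rates that \cite{CM} obtains for $k>\frac{11}4$ and data in $\Sigma$.
\end{remark}

\subsubsection{Center-stable manifolds}
Let $\mathcal T_\delta$ be the set of $\psi\in H^1$ such that $\norm{\psi-\mathcal Q_\sigma}_{H^1}\le\delta$ for some $\sigma$ with
\[
|\alpha_j-\alpha_j^0|+|v_j-v_j^0|\le\delta,\qquad y_j-y_{j+1}\ge L/2 .
\]
We call a solution \emph{trapped} if it exists and lies in $\mathcal T_\delta$ for all $t\ge0$.

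\begin{theorem}\label{manifold}
Let $r\in\mathcal B$ and $|\sa|\le\delta_1$. The solution with data $\Psi(r,\sa)$ is trapped if and only if $\sa=g_\sigma(r)$. Thus, near $\mathcal Q_{\sigma^0}$, the data of trapped solutions form the Lipschitz manifold $\mathcal N=\{\Psi(r,g_\sigma(r)):r\in\mathcal B\}$, of codimension $m$ in $H^1$.
\end{theorem}

\subsection{Organization and notations}
\subsubsection{Organization}
Section \ref{sec:prelim} collects the basic identities and reduces Theorems \ref{main} and \ref{manifold} to three propositions. These are proved in Sections \ref{sec:apriori}, \ref{sec:diff} and \ref{sec:rad}. Theorem \ref{weighted} is proved in Section \ref{sec:weighted} and Theorem \ref{counter} in Section \ref{sec:counter}.

\subsubsection{Notations}
We write $f(z)=|z|^{2k}z$, $D=-i\partial_x$, $\jb x=(1+x^2)^{1/2}$ and $\norm\cdot_p=\norm\cdot_{L^p(\R)}$. Unless we say otherwise, $c$, $C$ and implicit constants depend only on $k$, $m$ and the $\alpha_j^0,v_j^0$. We choose $\delta$ first, then $\delta_1$, and then $L_0$ so large that $L^{-1}+e^{-cL}\le\delta_1^3$. Differential identities for $H^1$ solutions are justified by the usual regularization.

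\section{Preliminaries and main ideas}\label{sec:prelim}
\subsection{Spectral theory}
Let $\Gamma=(\frac1k+x\partial_x,\ ix,\ \partial_x,\ i)$. We use the following results of Weinstein \cite{We} and of Krieger and Schlag \cite{KS}. They are stated there for the matrix operator that represents $iA$ on pairs $(w,\bar w)$.
\begin{itemize}
\item[(a)] The spectrum of the complexification of $A$ is $\{0,\pm\lambda\}\cup\{i\xi:\xi\in\R,\ |\xi|\ge1\}$. The generalized kernel $X_0$ is spanned by the four functions $\Gamma\phi$. The functions $Y^\pm$ and their derivatives decay exponentially.
\item[(b)] Let $X_d=X_0\oplus\R Y^+\oplus\R Y^-$ and $X_c=\{w:(iw,h)=0\text{ for all }h\in X_d\}$. Then $L^2=X_d\oplus X_c$, and the Riesz projections onto $X_0,X_d,X_c$ are denoted by $P_0,P_d,P_c$.
\item[(c)] For $t\ne0$,
\begin{equation}\label{KSdecay}
\norm{e^{tA}P_cg}_\infty\lesssim|t|^{-1/2}\norm g_1,\qquad \norm{\jb x^{-1}e^{tA}P_cg}_\infty\lesssim|t|^{-3/2}\norm{\jb xg}_1 .
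\end{equation}
\item[(d)] The operator $\mathcal L$ has one negative eigenvalue, which is simple, and its kernel is spanned by $i\phi$ and $\phi'$.
\end{itemize}
Fix $\omega(x)=\sech(\kappa x)$, with $\kappa$ so small that $\kappa\alpha_j^0\le\frac12$ and that the elements of $X_d$ and their derivatives are $O(\omega^{10})$.

The space $X_d$ contains $\ker\mathcal L$ and a negative direction of $\mathcal L$, namely one of $Y^+\pm Y^-$. It is $\mathcal L$-orthogonal to $X_c$. By (d) and Weyl's theorem, $\langle g,h\rangle_{\mathcal L}=(\mathcal Lg,h)$ is therefore an equivalent inner product on $X_c\cap H^1$. For this inner product $A$ is skew-adjoint, and $|A|\ge1$ by (a).

\subsection{Linear theory: the mass of the radiation}
The linearized flow does not conserve $\norm w_2^2$, but it conserves a localized perturbation of it. The localization in (i) below is a form of an observation of Buslaev and Perelman \cite{BP}.

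\begin{lemma}\label{lem:B}
There is a symmetric bilinear form $B$ on $L^2$ such that, with $\mathfrak M(w)=\norm w_2^2+B(w,w)$ and $K(w)=(Vw,w)+B(w,w)$:
\begin{itemize}
\item[(i)] $|B(w,\tilde w)|\lesssim\norm{\omega^2w}_2\norm{\omega^2\tilde w}_{H^{-1}}$;
\item[(ii)] $B(Aw,w)=-(iVw,w)$ for $w\in H^1$;
\item[(iii)] $\mathfrak M(w)=\mathfrak M(P_cw)\sim\norm{P_cw}_2^2$;
\item[(iv)] $K(w)\le(1-c)\norm{w_x}_2^2-c\norm{\omega w}_2^2+C\norm{P_dw}_2^2$ for $w\in H^1$.
\end{itemize}
\end{lemma}
\begin{proof}
For $w\in H^1$ define $\mathfrak M(w)=\langle|A|^{-1}P_cw,P_cw\rangle_{\mathcal L}=(iA|A|^{-1}P_cw,w)$, and define $B$ by polarizing $\mathfrak M(w)-\norm w_2^2$.

(i) Let $A_0=-i(1-\partial_x^2)$, so that $A=A_0+iV$. For real $s$ put $R(s)=(s-A)^{-1}P_c$ and $R_0(s)=(s-A_0)^{-1}$. Both are uniformly bounded on $L^2$. By the spectral theorem,
\[
A|A|^{-1}P_c=\frac1\pi\,\mathrm{p.v.}\!\int R\,ds,\qquad -i=\frac1\pi\,\mathrm{p.v.}\!\int R_0\,ds .
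\]
The resolvent identity gives $R-R_0=-R_0P_d+R_0(iVP_c+iVR\,iV)R_0$. Hence $B(w,\tilde w)=(iSw,\tilde w)$, where
\[
S=iP_d+\frac1\pi\int R_0(iVP_c+iVR\,iV)R_0\,ds .
\]
The middle factor maps $\omega^{-2}L^2$ to $\omega^2L^2$, uniformly in $s$. The kernel of $R_0$ is a constant times $(1-is)^{-1/2}e^{-\sqrt{1-is}|x-x'|}$. So $R_0$ and $\partial_xR_0$ have norms $O(\jb s^{-1})$ and $O(\jb s^{-1/2})$ on $\omega^{\pm2}L^2$. Thus $\norm{\omega^{-2}Sw}_{H^1}\lesssim\norm{\omega^2w}_2$, which is (i).

(ii) The bilinear form of $\mathfrak M$ vanishes on $(Aw,w)$, and $(Aw,w)=(iVw,w)$.

(iii) For $w\in X_c$ we have $\norm w_{H^{-1}}^2\lesssim\norm{A^{-1}w}_{\mathcal L}^2\le\mathfrak M(w)$. Now use $|\mathfrak M(w)-\norm w_2^2|\lesssim\norm w_2\norm w_{H^{-1}}$.

(iv) Put $\mathfrak q(w)=\norm{w_x}_2^2-K(w)=(\mathcal Lw,w)-\mathfrak M(w)$. Since $\mathfrak q(w)=\mathfrak q(P_cw)+(\mathcal LP_dw,P_dw)$ and $|K(w)|\lesssim\norm{\omega w}_2^2$, it suffices to prove that $\norm{\omega w}_2^2\lesssim\mathfrak q(w)$ on $X_c$. There $\mathfrak q(w)=\langle(1-|A|^{-1})w,w\rangle_{\mathcal L}$.

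Let $g\in C_c^\infty$ with $\norm{\omega^{-1}g}_2\le1$, and put $h=P_c(-ig)$ and $\tilde g=A^{-1}h$. Then $(w,g)=\langle w,\tilde g\rangle_{\mathcal L}$. Let $\nu$ be the spectral measure of $\tilde g$. It has mass $O(1)$ and is carried by $|\xi|\ge1$. By \eqref{KSdecay},
\[
\Big|\int e^{it\xi}\xi\,d\nu(\xi)\Big|=|\langle e^{tA}\tilde g,A\tilde g\rangle_{\mathcal L}|=|(ie^{tA}h,h)|\lesssim\min(|t|^{-1/2},|t|^{-3/2}).
\]
So $\xi\,d\nu$ has a density bounded in $C^{1/4}$, and this density vanishes on $[-1,1]$. It follows that $\int(1-|\xi|^{-1})^{-1}d\nu\lesssim1$. The Cauchy--Schwarz inequality gives $|(w,g)|^2\lesssim\mathfrak q(w)$.
\end{proof}

\subsection{Some technical preparations}
\subsubsection{Modulation}
We allow a forcing term $F_0\in C_tH^1$, which is zero except in Section \ref{sec:counter}. Let
\[
i\psi_t+\psi_{xx}+f(\psi)=F_0,\qquad \psi(t)\in\mathcal T_\delta\quad\text{for }0\le t\le T .
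\]
Put $\epsilon(t)=e^{-c(t+L)}+\norm{F_0(t)}_{H^1}$ and $\epsilon_*=\sup\epsilon+\int\epsilon\,dt$, and assume that $\epsilon_*\le\delta^2$.

The form $(ig,h)$ is nondegenerate on $X_0$. By the implicit function theorem there are $C^1$ parameters $\sigma(t)$, locally unique, such that
\begin{equation}\label{orth}
w_j:=G_j^{-1}\psi-\phi\quad\text{satisfies}\quad (iw_j,\Gamma\phi)=0,\qquad j\in[m].
\end{equation}
The remainder $u=\psi-\mathcal Q_\sigma$ satisfies $\norm u_{H^1}\lesssim\delta$. We set
\[
n_j=\norm{\omega w_j}_2,\qquad \ell_j=\norm{\omega w_j}_{H^1},\qquad \ell^2=\sum_j\ell_j^2,\qquad b_j^\pm=b^\pm(w_j),\qquad M_j=M(Q_j),
\]
and $\omega_j(x)=\omega(\alpha_j(x-y_j))$. We write $b=(b^+,b^-)\in\R^{2m}$. Dropping the index $j$,
\begin{equation}\label{weq}
w_t=\alpha^2\big(Aw+iN(w)\big)-\mm\cdot\Gamma(\phi+w)-iG^{-1}F_0,
\end{equation}
where $N(w)=f(\phi+w)-f(\phi)-Vw=O(|w|^2)$ and
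\[
\mm=\Big(\frac{\dot\alpha}\alpha,\ \frac{\dot v}{2\alpha},\ \alpha(v-\dot y),\ \dot\gamma-\alpha^2+\frac{v^2}4-\frac{v\dot y}2\Big).
\]
Pairing \eqref{weq} with $iX_d$ gives
\begin{equation}\label{mod}
|\mm_j|+|\dot b_j^\pm\mp\lambda\alpha_j^2b_j^\pm|\lesssim n_j^2+\epsilon .
\end{equation}
In particular $y_j-y_{j+1}\gtrsim t+L$. So the other solitons contribute $O(\epsilon)$ to exponentially weighted norms of $w_j$. For $t_1\le t\le t_2$, \eqref{mod} also gives
\begin{equation}\label{hyp}
|b_j^-(t)|\lesssim e^{-c(t-t_1)}|b_j^-(t_1)|+\mathfrak r(t),\qquad |b_j^+(t)|\lesssim e^{-c(t_2-t)}|b_j^+(t_2)|+\mathfrak r(t),
\end{equation}
where $\mathfrak r(t)=\int_{t_1}^{t_2}e^{-c|t-s|}(n_j^2+\epsilon)\,ds$. For a trapped solution we may take $t_2=\infty$.

We will often use the Poincar\'e inequality
\begin{equation}\label{poin}
|g(x)|\lesssim\jb x^{1/2}\big(\norm{g'}_{L^2(-\jb x,\jb x)}+\norm g_{L^2(-1,1)}\big).
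\end{equation}

The next lemma says that the radiation changes the mass of a soliton only at third order.

\begin{lemma}\label{lem:alpha}
Define $\alpha_j^*$ by $M(\phi_{\alpha_j^*})=M_j\exp\big(-B(w_j,w_j)/\norm\phi_2^2\big)$. Then $|\dot\alpha_j^*|\lesssim\ell_j^3+\epsilon$.
\end{lemma}
\begin{proof}
We have $(w,\phi)=(Aw,\phi)=0$ and $(\Gamma\phi,\phi)=((\frac1k-\frac12)\norm\phi_2^2,0,0,0)$. Since $M_j=\alpha^{2/k-1}\norm\phi_2^2$, pairing \eqref{weq} with $\phi$ gives
\[
\tfrac12\norm\phi_2^2\,\tfrac d{dt}\log M_j=\alpha^2(iN(w),\phi)+O(\ell_j^3+\epsilon).
\]
By Taylor's formula, $(iN(w),\phi)=-2k\int\phi^{2k}\re w\,\im w+O(\ell_j^3)=-(iVw,w)+O(\ell_j^3)$. On the other hand, \eqref{weq} and Lemma \ref{lem:B}(i),(ii) give $\frac12\frac d{dt}B(w,w)=-\alpha^2(iVw,w)+O(\ell_j^3+\epsilon)$. Subtract the two identities.
\end{proof}

\subsubsection{Balance laws}
Let $U_j=\psi-Q_j$ and $F_j=f(U_j)-f(\psi)-(i\partial_t+\partial_x^2)Q_j$. Then
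\begin{equation}\label{ueq}
iu_t+u_{xx}+f(u)=F:=F_0+\sum_jF_j+F_{\rm int}.
\end{equation}
The term $F_{\rm int}$ is a sum of second differences of $f$ in the directions $Q_j,Q_l$ with $j\neq l$. Hence $|F_{\rm int}|+|\partial_xF_{\rm int}|\lesssim\sum_{j\ne l}\omega_j\omega_l(1+|u_x|)$. Moreover,
\begin{equation}\label{Fj}
|F_j|\lesssim\omega_j^{10}(|U_j|+|\mm_j|),\qquad |\partial_xF_j|\lesssim\omega_j^{10}(|U_j|+|\partial_xU_j|+|\mm_j|).
\end{equation}
The densities $\rho=|u|^2$ and $p=\im\bar uu_x$ satisfy
\begin{equation}\label{laws}
\begin{gathered}
\rho_t+2p_x=s_0:=2\im\bar uF,\\
p_t+\partial_x\Big(2|u_x|^2-\tfrac12\rho_{xx}-\tfrac k{k+1}\rho^{k+1}\Big)=s_1:=\re(\bar Fu_x-\bar uF_x),
\end{gathered}
\end{equation}
and $\norm{s_0}_1+\norm{s_1}_1\lesssim\ell^2+\epsilon$. For real weights $\eta(t,x)$, $\mu(t,x)$ define
\begin{align*}
\mathcal I[\eta,\mu]&=\int(\eta p+\mu\rho)\,dx+\sum_jM_j\Big(\frac{v_j}2\eta+\mu\Big)(t,y_j),\\
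\mathcal R[\eta,\mu]&=\int\Big(2\eta_x|u_x|^2+(\eta_t+2\mu_x)p+(\mu_t-\tfrac12\eta_{xxx})\rho-\tfrac k{k+1}\eta_x\rho^{k+1}\Big)dx .
\end{align*}

\begin{lemma}\label{lem:bal}
Let $\eta,\mu$ be bounded with bounded derivatives. If $F_0=0$ and $xu\in L^2$, we also allow $\eta=-x/t$, $\mu=x^2/4t^2$ for $t\ge1+\max|y_j^0|$. Then
\[
\frac d{dt}\mathcal I[\eta,\mu]=\mathcal R[\eta,\mu]+\sum_jM_j\Big(\frac{v_j}2\frac d{dt}\eta(t,y_j)+\frac d{dt}\mu(t,y_j)\Big)+O\Big(\sum_jo_jn_j\ell_j\Big)+O(\epsilon).
\]
Here $o_j=\sup_x\omega_j(x)\big(|\eta(x)-\eta(y_j)|+|\mu(x)-\mu(y_j)|\big)$, and only the constant in $O(\epsilon)$ depends on the size of the weights.
\end{lemma}
\begin{proof}
By \eqref{laws}, the derivative of the integral in $\mathcal I$ is $\mathcal R+\int(\eta s_1+\mu s_0)$. Let $s_{0,j},s_{1,j}$ be defined like $s_0,s_1$, with $(U_j,F_j)$ in place of $(u,F)$. Replacing $s_i$ by $\sum_js_{i,j}$ costs $O(\epsilon)$. Replacing the weights by their values at $y_j$ in the $j$th term costs $O(o_jn_j\ell_j+\epsilon)$, by \eqref{mod} and \eqref{Fj}.

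By \eqref{orth}, $M(U_j)=M(\psi)-M_j$ and $P(U_j)=P(\psi)-\frac{v_j}2M_j$. Also $U_j$ solves \eqref{ueq} with right-hand side $F_0+F_j$. Hence $\int s_{0,j}=-\dot M_j+O(\epsilon)$ and $\int s_{1,j}=-\frac d{dt}(\frac{v_j}2M_j)+O(\epsilon)$. These terms cancel the corresponding derivatives of the sum in $\mathcal I$.
\end{proof}

\subsubsection{Energy relative to a velocity field}
Given real functions $\theta,\mu$, put
\[
\mathcal E=E(\psi)-\sum_jE(\phi_{\alpha_j^*})+\mathcal I[-2\theta,\mu],\qquad
\mathcal H=\norm{(\partial_x-i\theta)u}_2^2+\sum_jM_j\Big(\frac{v_j}2-\theta(y_j)\Big)^2 .
\]
By Lemma \ref{lem:alpha}, $\dot{\mathcal E}=\frac d{dt}\mathcal I[-2\theta,\mu]+O(\ell^3+\epsilon)$. Since $|\partial_x|u||\le|(\partial_x-i\theta)u|$ and $k\ge2$,
\begin{equation}\label{GN}
\norm u_\infty^2\le\norm u_2\mathcal H^{1/2},\qquad \int\rho^{k+1}\le\norm u_\infty^{2k-4}\norm u_2^4\,\mathcal H .
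\end{equation}

\begin{lemma}\label{lem:E}
Suppose that $\mu\ge\theta^2$, that $\mu(y_j)=\theta(y_j)^2$, and that $|\theta(x)-\frac{v_j}2|\lesssim\delta\jb{x-y_j}$ for all $j$. Then
\begin{equation}\label{Eexp}
\mathcal E=\mathcal H+\int(\mu-\theta^2)\rho-\sum_j\alpha_j^{2/k+1}K(w_j)-\frac1{k+1}\int\rho^{k+1}+O(\ell^3+\epsilon),
\end{equation}
and
\begin{equation}\label{coer}
c(\mathcal H+\ell^2)\le\mathcal E+C(|b|^2+\epsilon).
\end{equation}
\end{lemma}
\begin{proof}
Expand $E(\mathcal Q_\sigma+u)$. The linear terms are $O(\epsilon)$ by \eqref{orth}, and $E(Q_j)=E(\phi_{\alpha_j})+\frac14v_j^2M_j$. Since $\partial_\alpha E(\phi_\alpha)=-\alpha^2\partial_\alpha M(\phi_\alpha)$, we have
\[
E(\phi_{\alpha_j})-E(\phi_{\alpha_j^*})=-\alpha_j^{2/k+1}B(w_j,w_j)+O(\ell^4).
\]
This gives \eqref{Eexp}.

For \eqref{coer}, take disjoint intervals $I_j=\{|x-y_j|\le c(t+L)\}$, with $I_1=\R$ if $m=1$. Let $\Theta_j=\int_{y_j}^x(\theta-\frac{v_j}2)$. Define $\tilde w_j$ by $G_j\tilde w_j=e^{-i\Theta_j}u$ on $I_j$. Extend $\tilde w_j$ by its boundary values, and cut it off so slowly that the exterior contribution to $\norm{\partial_x\tilde w_j}_2$ is negligible. Then
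\[
\alpha_j^{2/k+1}\norm{\partial_x\tilde w_j}_2^2=\norm{(\partial_x-i\theta)u}_{L^2(I_j)}^2+O(\epsilon),\qquad \norm{\omega^2(\tilde w_j-w_j)}_2\lesssim\delta n_j+\epsilon .
\]
Also $\ell_j\lesssim\norm{\partial_x\tilde w_j}_2+\norm{\omega\tilde w_j}_2+\epsilon$ by \eqref{poin}, and $\norm{P_dw_j}_2\lesssim|b|$ by \eqref{orth}. Apply Lemma \ref{lem:B}(iv) to each $\tilde w_j$, sum over $j$, and use \eqref{GN}.
\end{proof}

\subsubsection{Interaction Morawetz identity}
We use the one-dimensional identity of \cite{CGT,PV}, with sources. Let $u_1,u_2\in C_tH^1$ have densities satisfying
\[
\partial_t\rho_i+2\partial_xp_i=\varsigma_i,\qquad \partial_tp_i+\partial_x(2|\partial_xu_i|^2-\tfrac12\partial_x^2\rho_i)=S_i .
\]
Put $a_i(x)=\int\sgn(x-x')\rho_i(x')\,dx'$. Then $\partial_xa_i=2\rho_i$ and $\partial_ta_i=-4p_i+O(\norm{\varsigma_i}_1)$. Integration by parts gives
\begin{equation}\label{IM}
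\begin{split}
\frac d{dt}\int(a_2p_1+a_1p_2)={}&4\norm{\partial_x(u_1\bar u_2)}_2^2+\int(a_2S_1+a_1S_2)\\
&+O\big(\norm{p_1}_1\norm{\varsigma_2}_1+\norm{p_2}_1\norm{\varsigma_1}_1\big).
\end{split}
\end{equation}
Take $u_1=u_2=u$, and write $a=a_1$. We have $\norm\rho_\infty^3\lesssim\norm\rho_1\norm{\rho_x}_2^2$. So the nonlinear term $\int\rho^{k+2}$ is $O(\delta^{2k}\norm{\rho_x}_2^2)$ and can be absorbed. On any time interval, we obtain
\begin{equation}\label{L6}
\int\big(\norm{\rho_x}_2^2+\norm u_\infty^6\big)dt\lesssim\sup_t\Big|\int ap\Big|+\int(\ell^2+\epsilon)\,dt .
\end{equation}

\subsection{Main ideas for the proof of Theorem \ref{main}}
We use no dispersive estimate for several moving potentials. The bounds \eqref{KSdecay} are applied only in a bounded region around one soliton, where the modulation is a small perturbation. A virial identity connects that region to the gaps between the solitons. This combination follows the approach of Cuccagna and Maeda \cite{CuMa}, and the virial weight comes from Kowalczyk, Martel and Mu\~noz \cite{KMM}.

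The flux through the gaps is controlled by the decrease of an energy of the type used in \cite{MMT}. Its dissipation is the quantity in Graf's propagation estimate \cite{Gr}. The correction of Lemma \ref{lem:alpha} makes this energy coercive with no lower bound on the relative velocities. The outcome is the following.

\begin{proposition}\label{apriori}
Let $\psi$ solve \eqref{NLS} and lie in $\mathcal T_\delta$ on $[0,T]$. Then
\[
\sup_{[0,T]}\norm u_{H^1}^2+\int_0^T\ell^2\,dt\lesssim\norm{u(0)}_{H^1}^2+\sup_{[0,T]}|b^+|^2+e^{-cL}.
\]
\end{proposition}

Uniqueness and regularity of the manifold come from an invariant cone, as in \cite{BJ,NS}.

\begin{proposition}\label{diff}
Let $r,\tilde r\in\mathcal B$ and $|\sa|,|\tilde\sa|\le\delta_1$. If the solutions with data $\Psi(r,\sa)$ and $\Psi(\tilde r,\tilde\sa)$ are trapped, then $|\sa-\tilde\sa|\lesssim\norm{r-\tilde r}_2$.
\end{proposition}

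\begin{proposition}\label{rad}
Let $\psi$ be trapped, with $\int_0^\infty\ell^2dt\lesssim\delta^2$. Let $\beta$ vanish near the points $v_{j,\infty}/2$, with $1-\beta\in C_c^\infty$. Then $\beta(D)e^{-it\partial_x^2}u(t)$ converges in $H^1$ as $t\to\infty$.
\end{proposition}

\subsubsection{Proof of Theorems \ref{main} and \ref{manifold} using the propositions}
We use the topological argument of \cite{CMM}. Fix $r\in\mathcal B$. For $|\sa|\le\delta_1$, the data $\Psi(r,\sa)$ satisfy
\begin{equation}\label{init}
\norm{u(0)}_{H^1}\lesssim\norm r_{H^1}+|\sa|+e^{-cL},\qquad |b^+(0)-\sa|\lesssim\norm r_{H^1}^2+|\sa|^2+e^{-cL}.
\end{equation}
Let $T(\sa)$ be the first time at which $|b^+|\ge\delta_1/2$. By Proposition \ref{apriori} and \eqref{mod}, the solution exists and stays in $\mathcal T_{C\delta_1}$ up to that time. If $|b^+(T)|=\delta_1/2$, then $\frac d{dt}|b^+|^2\ge c\delta_1^2-C\delta_1^3>0$ at $T$.

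Suppose that $T(\sa)$ were always finite. Then $\sa\mapsto b^+(T)/|b^+(T)|$ would be a continuous map from the ball to the sphere. On the boundary $T=0$, so by \eqref{init} the map has degree one there. This is impossible. Hence some $\sa$ gives a trapped solution.

By Proposition \ref{diff}, this value $\sa=g_\sigma(r)$ is unique and $g_\sigma$ is Lipschitz. This proves Theorem \ref{manifold}.

For the trapped solution, \eqref{hyp} gives $\sup|b^+|\lesssim\sup\ell^2+e^{-cL}$. So the term $b^+$ in Proposition \ref{apriori} can be absorbed. Then \eqref{init} gives the bound on $g_\sigma$, and \eqref{mod} gives (a).

By Proposition \ref{rad}, the bounded family $e^{-it\partial_x^2}u(t)$ has a weak limit $u_+$ in $H^1$. Moreover, $\beta(D)(u-e^{it\partial_x^2}u_+)\to0$ in $H^1$ for every $\beta$ as in that proposition. Apply to $u-e^{it\partial_x^2}u_+$ a smooth partition of unity in frequency whose $j$th element equals $1$ near $v_{j,\infty}/2$. This gives the functions $q_j$ of (b). The last assertion of (b) follows from $\norm{q_j}_\infty^2\le\norm{q_j}_2\norm{(\partial_x-\frac i2v_{j,\infty})q_j}_2$. \qed

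\section{Proof of Proposition \ref{apriori}}\label{sec:apriori}
In this section we keep the forcing term $F_0$.

\subsection{Local decay near one soliton}
Fix $j$ and put $z=x-y_j$. Let $\mathsf s(z)$ be smooth and even, and equal to $|z|$ for $|z|\ge1$. For a large constant $R$, put
\[
\zeta=e^{-\mathsf s(z)/R},\qquad \eta_R(z)=\int_0^z\zeta^2,\qquad \eta_\infty=\eta_R(+\infty).
\]
A \emph{correction} is a pair of uniformly bounded weights $(\tilde\eta,\tilde\mu)$ that vanishes for $|z|\le R$ and equals $\sgn(z)(1,-\frac{v_j}2)$ within distance $c(t+L)$ of every other soliton. If $m=1$, the zero pair is a correction. Given a correction, put
\[
(\eta,\mu)=\eta_R\,(1,-\tfrac{v_j}2)-\eta_\infty(\tilde\eta,\tilde\mu),\qquad \mathcal J_j=\int(\eta p+\mu\rho).
\]

\begin{lemma}\label{lem:loc}
There is a constant $R$ such that, for any correction and any $t_1<t_2$,
\[
\int_{t_1}^{t_2}\ell_j^2\,dt\lesssim\sup_{[t_1,t_2]}\big(|\mathcal J_j|+\ell_j^2\big)+\int_{t_1}^{t_2}\big(|\mathcal R[\tilde\eta,\tilde\mu]|+\epsilon\big)dt .
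\]
\end{lemma}
\begin{proof}
We drop the index $j$ on $w,v,y,n,\mm$. Constants are independent of $R$ unless they carry the subscript $R$. The rate $c$ in $\epsilon$ may depend on $R$. Let $\mathcal X=\norm{\partial_x(\zeta e^{-ivx/2}u)}_2^2$. By \eqref{poin} and Hardy's inequality,
\begin{equation}\label{hardy}
\norm{\omega^{1/2}w}_{H^1}^2+\int_{1\le|x|\le R}\Big(|w_x|^2+\frac{|w|^2}{x^2}\Big)dx\le C(\mathcal X+n^2)+C_R\epsilon .
\end{equation}

\emph{Step 1: the virial identity.} For any function $\chi(z)$,
\begin{equation}\label{Rchi}
\begin{split}
\mathcal R[\chi,-\tfrac v2\chi]={}&\int\Big(2\chi'|u_x-\tfrac{iv}2u|^2-\tfrac12\chi'''\rho-\tfrac k{k+1}\chi'\rho^{k+1}\Big)\\
&-\int\Big((\dot y-v)\chi'(p-\tfrac v2\rho)+\tfrac{\dot v}2\chi\rho\Big).
\end{split}
\end{equation}
For $\chi=\eta_R$, the first two terms add up to $2\mathcal X-\frac1R\int\zeta^2\mathsf s''\rho$. The last line is $O_R(\delta^2|\mm|)$.

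We treat the nonlinear term as in \cite{KMM}. With $h=\zeta|u|$ we have $\zeta^2\rho^{k+1}=\zeta^{-2k}h^{2k+2}$, and $(\zeta^{-2k})'=\frac{2k}R\zeta^{-2k}$ for $z>1$. Integrating by parts,
\[
\int_{z>1}\zeta^2\rho^{k+1}\lesssim R\int_{z>1}\zeta|u|^{2k+1}|h_x|\lesssim R\delta^k\Big(\int_{z>1}\zeta^2\rho^{k+1}\Big)^{1/2}\mathcal X^{1/2}.
\]
The same holds for $z<-1$. Hence $\int\zeta^2\rho^{k+1}\lesssim R^2\delta^{2k}\mathcal X+n^2+\epsilon$.

Apply Lemma \ref{lem:bal} to $(\eta,\mu)$. These weights vanish at $y$, we have $o_j\lesssim1$, and the weights are $O_R(\epsilon)$ near the other solitons. We bound $n\ell_j$ by \eqref{hardy}. For $\delta$ small in terms of $R$, this gives
\begin{equation}\label{vir}
\dot{\mathcal J}_j\ge\mathcal X-Cn^2-C_R\big(\delta\ell_j^2+|\mathcal R[\tilde\eta,\tilde\mu]|+\epsilon\big).
\end{equation}

\emph{Step 2: the inner estimate.} Let $\chi_r$ be a smooth cutoff at scale $r$, equal to $1$ on $[-r,r]$ and supported in $[-2r,2r]$, where $R^{1/2}\le r\le R/2$. In the time variable $s=\int\alpha^2dt$, equation \eqref{weq} gives
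\[
\partial_s(\chi_rw)=A(\chi_rw)-i(2\chi_r'w_x+\chi_r''w)+S,\qquad \norm S_1\le C_R(\ell_j^2+\epsilon).
\]
If $g$ is supported in $[-2r,2r]$, then \eqref{KSdecay} gives
\[
\norm{\omega e^{sA}P_cg}_2\lesssim\min(s^{-1/2},rs^{-3/2})\norm g_1 .
\]
The integral of this minimum over $s>0$ is $4r^{1/2}$. Also,
\[
r\norm{2\chi_r'w_x+\chi_r''w}_1^2\lesssim\int_{r\le|x|\le2r}\Big(|w_x|^2+\frac{|w|^2}{x^2}\Big).
\]
We use Duhamel's formula from $t_1$ and Young's inequality. For the homogeneous term and $s\le1$ we use that $e^{sA}$ is bounded on $L^2$. We obtain
\[
\int\norm{\omega P_c(\chi_rw)}_2^2dt\le C\iint_{r\le|x|\le2r}\Big(|w_x|^2+\frac{|w|^2}{x^2}\Big)+C_R\,\Xi,
\]
where $\Xi=\sup\ell_j^2+\int(\delta\ell_j^2+\epsilon)\,dt$ and all time integrals are over $[t_1,t_2]$.

Next, $n\lesssim\norm{\omega P_c(\chi_rw)}_2+|b_j^+|+|b_j^-|+e^{-\kappa r/2}\norm{\omega^{1/2}w}_2$. By \eqref{hyp}, $\int|b_j^\pm|^2dt\lesssim\Xi$. Average over the dyadic values of $r$, whose number is comparable to $\log R$, and use \eqref{hardy}. This yields
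\begin{equation}\label{inner}
\int n^2\,dt\le\frac C{\log R}\int(\mathcal X+n^2)\,dt+C_R\,\Xi .
\end{equation}
Fix $R$ large. Then \eqref{vir} and \eqref{inner} bound $\int(\mathcal X+n^2)\,dt$, which controls $\int\ell_j^2\,dt$ by \eqref{hardy}. Finally absorb the term $\delta\int\ell_j^2\,dt$.
\end{proof}

\subsection{Weights in the gaps}
Put $\tau=t+L$. For $1\le l<m$, let $\bar v_l$ and $\bar y_l$ be the averages of the velocities and of the positions of solitons $l$ and $l+1$ at time $0$. Put
\[
\Delta_l=v_l(0)-v_{l+1}(0),\qquad X_l=\frac{x-\bar y_l-\bar v_lt}\tau .
\]
Fix $\nu_0>0$ so small that $4\nu_0\le\Delta_l$ and that all the centers $y_j(t)$ satisfy $|X_l|\ge2\nu_0$. Let $\chi\in C_c^\infty(-\nu_0,\nu_0)$ be even, with $\int\chi^2=1$. Define
\[
\mathcal D_l=\frac1\tau\int\chi(X_l)^2\big|u_x-\tfrac i2(X_l+\bar v_l)u\big|^2dx,\qquad \mathcal D=\sum_l\mathcal D_l .
\]
To a profile $g$ we attach the pair of weights $W_l[g]=(a_x,\frac12a_t)$, where $a=\tau g(X_l)$. A direct computation gives
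\[
\mathcal R\big[W_l[g]\big]=\int\frac{g''(X_l)}\tau\Big(2\big|u_x-\tfrac i2(X_l+\bar v_l)u\big|^2-\tfrac k{k+1}\rho^{k+1}\Big)-\frac{g''''(X_l)}{2\tau^3}\rho .
\]
Since $k\ge2$,
\[
\int\chi(X_l)^2\rho^{k+1}\le\norm{\chi(X_l)\rho}_\infty^2\int\rho^{k-1}\lesssim\delta^{2k}\big(\tau\mathcal D_l+\tau^{-2}\norm u_2^2\big).
\]
Let $g_1$ and $g_0$ vanish for $X\le-\nu_0$. Take $g_1''=\chi^2$, so that $g_1=X$ for $X\ge\nu_0$. Take $g_0=1$ for $X\ge\nu_0$, with $|g_0''|\lesssim\chi^2$. Then
\begin{equation}\label{gap}
\mathcal R\big[W_l[g_1]\big]\ge\mathcal D_l-C\tau^{-3}\norm u_2^2,\qquad \big|\mathcal R\big[W_l[g_i]\big]\big|\lesssim\mathcal D_l+\tau^{-3}\norm u_2^2 .
\end{equation}

For a given $j$, put $W_l=W_l[g_1]+(\bar v_l-v_j)W_l[g_0]$. This pair vanishes to the left of the $l$th gap and equals $(1,-\frac{v_j}2)$ to its right. Also put $W_0=0$ and $W_m=(1,-\frac{v_j}2)$. Then $W_{j-1}+W_j-W_m$ is a correction. The time dependence of $v_j$ adds only $O(\delta^2|\mm_j|)$ to $\mathcal R$. So Lemma \ref{lem:loc} and \eqref{gap} give
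\begin{equation}\label{Ibound}
\int_0^T\ell^2\,dt\lesssim\sup_{[0,T]}\norm u_{H^1}^2+\int_0^T\mathcal D\,dt+\epsilon_* .
\end{equation}

\subsection{The energy estimate}
Define $\theta$ and $\mu$ by
\[
(-2\theta,\mu)=\big(-v_m(0),\tfrac14v_m(0)^2\big)-\sum_l\Delta_lW_l[g_1].
\]
Within distance $\nu_0\tau$ of $y_j$ we have $\theta=\frac12v_j(0)$ and $\mu=\theta^2$. In the $l$th gap, with $s=g_1'(X_l)\in[0,1]$,
\[
\mu-\theta^2=\frac{\Delta_l^2}4s(1-s)+\frac{\Delta_l}2\int_{-\infty}^{X_l}X\chi(X)^2dX\ge\frac{\Delta_l}4s(1-s)(\Delta_l-4\nu_0)\ge0 .
\]
Here we used that $\chi$ is even, so that the integral is at most $\nu_0\min(s,1-s)$ in absolute value. Thus Lemma \ref{lem:E} applies.

The weights are constant near the solitons. By Lemma \ref{lem:bal} and \eqref{gap},
\[
\dot{\mathcal E}\le-c\mathcal D+C\big(\ell^3+\tau^{-3}\norm u_2^2+\epsilon\big).
\]
With \eqref{coer} we get
\begin{equation}\label{energy}
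\mathcal H(t)+\ell(t)^2+\int_0^t\mathcal D\lesssim|\mathcal E(0)|+|b(t)|^2+\int_0^t\ell^3+L^{-2}\sup\norm u_2^2+\epsilon_* .
\end{equation}
When $m=1$, we have $\theta=v_1(0)/2$, the terms with $\mathcal D$ and $L$ are absent, and $|\mathcal E(0)|\lesssim\mathcal H(0)+\ell(0)^2+\epsilon_*$.

\subsection{Conclusion}
By \eqref{orth}, $\norm u_2^2=M(\psi)-\sum_jM_j+O(\epsilon)$. Since $M_j=M(\phi_{\alpha_j^*})+O(\ell^2)$, Lemma \ref{lem:alpha} gives
\[
\norm{u(t)}_2^2\lesssim\norm{u(0)}_2^2+\ell(t)^2+\int_0^t\ell^3+\epsilon_* .
\]
Let $S=\sup\norm u_{H^1}^2+\int_0^T\mathcal D$. Combine the last bound with \eqref{energy}, and use \eqref{hyp} for $b^-$. We find
\[
S\lesssim\norm{u(0)}_{H^1}^2+\sup|b^+|^2+\epsilon_*+\delta\int_0^T\ell^2+(\delta^2+L^{-2})S .
\]
By \eqref{Ibound}, the last two terms can be absorbed. This proves Proposition \ref{apriori}. \qed

\section{Proof of Proposition \ref{diff}}\label{sec:diff}
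Let $\psi,\tilde\psi$ be the two solutions, and use the parameters of $\psi$. Put $h=\tilde\psi-\psi$ and $h_j=G_j^{-1}h$. In this section $o(1)$ denotes quantities that tend to $0$ with $\delta$.

As long as $\norm h_2\le\delta^{1/2}$, we have $\norm h_\infty\lesssim\delta^{1/4}$. Therefore
\[
h_t=i\Big(h_{xx}+\sum_jf'(Q_j)h\Big)+o(1)|h|,\qquad \norm{\omega^2(\partial_th_j-\alpha_j^2Ah_j)}_{H^{-1}}=o(1)\norm h_2 .
\]
Let $\lambda_*=\frac12\lambda\min_j(\alpha_j^0)^2$. Since $A$ is nilpotent on $X_0$, there is a Euclidean norm $|\cdot|_*$ on $X_0$ in which $\alpha_j^2A$ has norm at most $\lambda_*/4$. Define
\[
\mathcal U=\sum_jb^+(h_j)^2,\qquad \mathcal C=\norm h_2^2+\sum_j\Big(\alpha_j^{2/k-1}B(h_j,h_j)+b^-(h_j)^2+|P_0h_j|_*^2\Big).
\]
Apply Lemma \ref{lem:B}(iii) to the restrictions of $h$ to the intervals $I_j$ from the proof of Lemma \ref{lem:E}. This gives $\mathcal U+\mathcal C\sim\norm h_2^2$ and $\sum_j|P_0h_j|_*^2\le\mathcal C+o(1)\norm h_2^2$.

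By Lemma \ref{lem:B}(ii), the derivatives of $\norm h_2^2$ and of the terms with $B$ cancel up to $o(1)\norm h_2^2$. Hence
\[
\dot{\mathcal U}\ge2\lambda_*\mathcal U-o(1)\norm h_2^2,\qquad \dot{\mathcal C}\le\tfrac12\lambda_*\mathcal C+o(1)\norm h_2^2 .
\]
It follows that $\frac d{dt}(\mathcal U-\mathcal C)\ge\frac54\lambda_*(\mathcal U-\mathcal C)$.

Suppose that $\mathcal U(0)>\mathcal C(0)$. Then $\mathcal U-\mathcal C$ grows exponentially, so there is a first time at which $\norm h_2=\delta^{1/2}$. At that time $\mathcal U\gtrsim\delta$. But both solutions lie in $\mathcal T_\delta$, so $h=\mathcal Q_{\tilde\sigma}-\mathcal Q_\sigma+O_{L^2}(\delta)$, with $|\tilde\sigma-\sigma|\lesssim\delta^{1/2}$ modulo $2\pi$ in the phases. The tangent space to the soliton family is $X_0$, on which $b^+$ vanishes. So $|b^+(h_j)|\lesssim\delta$ and $\mathcal U\lesssim\delta^2$, a contradiction.

Thus $\mathcal U(0)\le\mathcal C(0)$. Since $P_cY^+=P_0Y^+=0$ and $b^-(Y^+)=0$, we have
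\[
\mathcal U(0)=|\sa-\tilde\sa|^2+o(1)\norm{h(0)}_2^2,\qquad \mathcal C(0)\le C\norm{r-\tilde r}_2^2+o(1)\norm{h(0)}_2^2 .
\]
As $\norm{h(0)}_2\lesssim\norm{r-\tilde r}_2+|\sa-\tilde\sa|$, the proposition follows. \qed

\section{Proof of Proposition \ref{rad}}\label{sec:rad}
By \eqref{L6}, $u\in L^6_tL^\infty_x$. For $k<3$ this does not place $f(u)$ in $L^1_tH^1_x$. We therefore separate the frequencies near the points $v_{j,\infty}/2$ from the others.

Let $\mathsf d(\xi)=\min_j|\xi-v_{j,\infty}/2|$, and fix a small $\varepsilon>0$. Choose smooth functions $0\le\beta_n\le1$, $n\ge0$, with
\[
\beta_n=0\ \text{ where }\mathsf d\le\varepsilon(1+2^{-2n-1}),\qquad \beta_n=1\ \text{ where }\mathsf d\ge\varepsilon(1+2^{-2n}).
\]
We can arrange that the kernel of $1-\beta_n(D)$ has $L^1$ norm $O(2^n)$. It suffices to treat $\beta=\beta_0$. Constants in this section may depend on $\varepsilon$, except for $C_0$ below.

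\subsection{Two estimates for free waves}
Let $g\in L^2$ have Fourier support in that of $\beta_n$, and put $\varphi=e^{it\partial_x^2}g$. Choose $T$ so that $|y_j(t)-y_j(s)-v_{j,\infty}(t-s)|\le\frac\varepsilon2|t-s|$ whenever $t,s\ge T$ and $|t-s|\ge1$. We claim that
\begin{equation}\label{smooth}
\norm{\omega_j\varphi}_{L^2([T,\infty)\times\R)}\lesssim\norm g_2 .
\end{equation}
Let $\tilde\beta$ be a fixed smooth multiplier equal to $0$ where $\mathsf d\le\varepsilon/2$ and to $1$ where $\mathsf d\ge\varepsilon$. By non-stationary phase, the kernel of $\tilde\beta(D)^2e^{i(t-s)\partial_x^2}$ at the point $y_j(t)-y_j(s)$ is $O(\min(|t-s|^{-1/2},|t-s|^{-2}))$. The $TT^*$ argument and Schur's test then bound $\varphi(t,y_j(t)+z)$ in $L^2_t$, uniformly in $z$. This proves \eqref{smooth}.

Next put $u_1=\beta_{n+1}(D)u$ and $u_2=u-u_1$. We claim that
\begin{equation}\label{bil}
\big\lVert(|u_2|+|\partial_xu_2|)\varphi\big\rVert_{L^2([0,\infty)\times\R)}\lesssim2^{3n}\norm g_2 .
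\end{equation}
Apply \eqref{IM} to $u$ and any free wave $\varphi$ with data $g\in H^1$. The nonlinear term is at most $C\norm u_\infty^{2k+2}\norm g_2^2$, which is integrable in time. Hence
\[
\norm{\partial_x(u\bar\varphi)}_{L^2_{t,x}}^2\lesssim\norm g_2\norm g_{H^1}.
\]
This bound is unchanged when $g$ is translated. As in \cite{IT}, we may therefore replace $u$ by $u_2$ or $\partial_xu_2$, at the cost of the $L^1$ norm of the kernel, which is $O(2^n)$. The frequencies of $u_2\bar\varphi$ are at distance $\gtrsim2^{-2n}$ from the origin. If $g$ is localized at a large dyadic frequency $N$, they have size $N$, which gives a factor $N^{-1/2}$. Summing over $N$ proves \eqref{bil}.

\subsection{Strichartz bounds}
Write \eqref{ueq} as
\[
(i\partial_t+\partial_x^2)u=F-f(u_1)-F_*,\qquad F_*=f(u)-f(u_1).
\]
We have $|F_*|+|\partial_xF_*|\lesssim(|u_2|+|\partial_xu_2|)H$, where
\[
H=(|u|+|u_1|)^{2k-1}(|u|+|u_1|+|u_x|+|\partial_xu_1|),\qquad \norm H_2\lesssim2^{3n}\norm u_\infty^3 .
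\]
The bound on $H$ uses $2k-1>3$. Also, with a constant independent of $\varepsilon$ and $n$,
\[
\norm{f(u_1)}_{W^{1,6/5}}\lesssim\delta^{2k-4}\norm{u_1}_{W^{1,6}}^5 .
\]

Let $J\subset[T,\infty)$ be an interval on which $\norm{u_1}_{L^6(J;W^{1,6})}\le1$, and put $\mathsf e(J)=\int_J(\ell^2+\epsilon+\norm u_\infty^6)\,dt$. We apply $\beta_n(D)$ to Duhamel's formula. We use the Strichartz estimate for $f(u_1)$ and $F_{\rm int}$, the dual of \eqref{smooth} for the $F_j$, and the dual of \eqref{bil} for $F_*$. The Christ--Kiselev lemma \cite{CK} converts these into retarded estimates, since in each case the time exponent of the source is less than $6$. We obtain
\[
\norm{\beta_n(D)u}_{L^6(J;W^{1,6})}\le C_0(\delta+\delta^{2k-4})+C2^{6n}\mathsf e(J)^{1/2},
\]
where $C_0$ is independent of $\varepsilon$ and $n$.

Fix $T'<\infty$ and let $A_n=\norm{\beta_n(D)u}^6_{L^6([T,T'];W^{1,6})}$. We can split $[T,T']$ into at most $A_{n+1}+1$ intervals $J$ as above. For $\delta$ small, summing sixth powers gives
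\[
A_n\le2^{-37}(A_{n+1}+1)+C2^{36n}.
\]
For fixed $T'$ the sequence $A_n$ is bounded, by the Strichartz estimate with a source in $L^1_tH^1_x$. Iterating, we find $A_1\lesssim1$ uniformly in $T'$.

Now take $n=0$. The same three dual estimates show that the Duhamel integral for $\beta_0(D)e^{-it\partial_x^2}u(t)$ converges in $H^1$. \qed

\section{Proof of Theorem \ref{weighted}}\label{sec:weighted}
Since $x\psi(0)\in L^2$, we have $x\psi\in C([0,\infty);L^2)$. By \eqref{laws},
\[
\frac d{dt}\norm{xu}_2^2\lesssim\delta\norm{xu}_2+(1+\max_jy_j^2)(\ell^2+\epsilon).
\]
By Theorem \ref{main}(a), there is a large $t_1\ge\delta^{-1}$, depending only on $\sigma^0$ and a bound for $\norm{xr}_2$, such that for $t\ge t_1$
\[
\norm{xu}_2\lesssim\delta t,\qquad |y_j/t-v_j|\lesssim\delta,\qquad \epsilon(t)\le t^{-4}.
\]

\subsection{The pseudo-conformal energy}
We take $\theta=x/2t$ and $\mu=\theta^2$. Then Lemma \ref{lem:E} applies, and $\mathcal H+\ell^2\lesssim\delta^2$ for $t\ge t_1$. In Lemma \ref{lem:bal} we have $o_j\lesssim1/t$ and
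\[
\mathcal R[-2\theta,\mu]=-\frac2t\norm{(\partial_x-i\theta)u}_2^2+\frac k{(k+1)t}\int\rho^{k+1}.
\]
The $j$th soliton term there equals $-\frac2tM_j(\frac{v_j}2-\theta(y_j))^2+O(|\mm_j|/t)$. So the main part of $\dot{\mathcal E}$ is $-2\mathcal H/t$. With \eqref{Eexp} and \eqref{GN} we obtain
\begin{equation}\label{pc}
\frac d{dt}(t^2\mathcal E)\lesssim t\ell^2+t\mathcal H^{1+(k-2)/2}+t^2\ell^3+t^{-2}.
\end{equation}

\subsection{Improved local decay}
For $T\ge t_1$ let $Z=Z(T)=T^{-2}+\sup_{[T,2T]}(\mathcal H+\ell^2)$, so that $Z\lesssim\delta^2$. We claim that
\begin{equation}\label{imp}
\int_T^{2T}\ell^2\,dt\lesssim\min\big(T^{1/2}Z,\ (\delta Z)^{1/2}\big).
\end{equation}
Let $T^{1/2}\le\Lambda\le cT$. In Lemma \ref{lem:loc} use the correction $\vartheta(z/\Lambda)(1,-\frac{v_j}2)$, where $\vartheta$ is odd, vanishes on $[-1,1]$ and equals $1$ on $[2,\infty)$. Let $\mathsf n=\sup_{[T,2T]}\norm u_{L^2(|z|\le2\Lambda)}$. By \eqref{poin} applied to $|u|$, we have $\mathsf n\lesssim\min(\delta,\Lambda Z^{1/2})$. Since $|\theta-\frac{v_j}2|\lesssim Z^{1/2}+|z|/T$,
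\[
\norm{u_x-\tfrac i2v_ju}_{L^2(|z|\le2\Lambda)}\lesssim Z^{1/2}+\mathsf n\Lambda/T .
\]
The weight in $\mathcal J_j$ is $O(e^{-c\Lambda})$ for $|z|\ge2\Lambda$. So Lemma \ref{lem:loc}, \eqref{Rchi} and \eqref{GN} give
\[
\int_T^{2T}\ell^2\,dt\lesssim\mathsf nZ^{1/2}+\mathsf n^2\Lambda/T+TZ/\Lambda .
\]
The choice $\Lambda=T^{1/2}$ gives the first bound in \eqref{imp}. If $TZ\le\delta$, the first bound implies the second. Otherwise take $\Lambda=T(Z/\delta)^{1/2}$.

\subsection{Conclusion}
Let $T_n=2^nt_1$ and $Z_n=Z(T_n)$. By \eqref{hyp}, $|b|^2\lesssim4^{-n}+\max_{|i-n|\le1}Z_i^2$ on $[T_n,2T_n]$. Integrate \eqref{pc}, and use \eqref{imp} and \eqref{coer}. This gives
\begin{equation}\label{rec}
Z_n\lesssim4^{-n}+\sum_{i\le n}4^{i-n}\epsilon_iZ_i+\max_{|i-n|\le1}Z_i^2,
\end{equation}
where
\[
\epsilon_i=T_i^{-1/2}+Z_i^{(k-2)/2}+\min\big((T_iZ_i)^{1/2},\delta^{1/2}\big).
\]
The numbers $\epsilon_i$ and $Z_i$ are uniformly small with $\delta$. Hence $Z_n\le C4^{-n}+\epsilon'\sum_{i\le n+1}4^{i-n}Z_i$, with $\epsilon'$ small. The operator on the right has norm at most $\frac12$ on bounded sequences, and also on sequences that are $O(2^{-3n/2})$. Iterating the inequality gives $Z_n\lesssim2^{-3n/2}$.

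From now on constants may depend on $t_1$. The last bound shows that $\sum_i\epsilon_i<\infty$, and that the last term in \eqref{rec} is $O(4^{-n})$. The discrete Gronwall inequality then gives $Z_n\lesssim4^{-n}$. By \eqref{GN} and \eqref{imp},
\[
\norm{u(t)}_\infty\lesssim t^{-1/2},\qquad \int_t^\infty\ell^2\lesssim t^{-3/2},\qquad \int_t^\infty\ell\lesssim t^{-1/4}.
\]
By \eqref{mod}, $|\alpha_j-\alpha_{j,\infty}|+|v_j-v_{j,\infty}|\lesssim t^{-3/2}$. Integrating once more, $y_j-v_{j,\infty}t$ and $\gamma_j-(\alpha_{j,\infty}^2+\frac14v_{j,\infty}^2)t$ converge at the rate $t^{-1/2}$. So $Q_j(t)$ is within $O(t^{-1/2})$ of an exact soliton in $H^1$. Finally,
\[
\int_t^\infty\big(\norm F_{H^1}+\norm{f(u)}_{H^1}\big)ds\lesssim t^{-1/4}+t^{1-k}.
\]
By \eqref{ueq}, $\norm{u(t)-e^{it\partial_x^2}u_+}_{H^1}\lesssim t^{-1/4}$. \qed

\section{Proof of Theorem \ref{counter}}\label{sec:counter}
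Let $m=1$, and drop the index $j$ except in the weight $\omega_1$. Call a solution \emph{localized} if its data lie in $\mathcal N$ and $x\psi(0)\in L^2$. Such a solution scatters by Theorem \ref{weighted}. We define its velocity distribution by $\nu(I)=\norm{\mathbf 1_I(2D)u_+}_2^2$. This measure has no atoms, and for an interval $I$ the mass of $u(t)$ in $\{x/t\in I\}$ tends to $\nu(I)$.

Let $\chi$ be a smooth step function, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. By \eqref{laws},
\begin{equation}\label{leak}
\frac d{dt}\int\chi(x-y)\rho=O(\ell^2),\qquad \lim_{t\to\infty}\int\chi(x-y)\rho=\nu([v_\infty,\infty)).
\end{equation}
Thus little mass crosses the soliton.

\subsection{One push}
The next lemma increases the final velocity by about $d$ and keeps almost all the slow radiation that lies ahead of the soliton.

\begin{lemma}\label{lem:push}
There are constants $C_*,d_0>0$ with the following property. Let $\psi$ be localized, with $\norm r_{H^1}\le\delta_1/2$. Let $0<d\le d_0$, $T>0$ and $v_*\ge v_\infty+C_*d$. Then there is a localized solution $\psi'$ such that
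\begin{itemize}
\item[(i)] $\sup_{[0,T]}\norm{\psi'-\psi}_{H^1}\le C_*d^{1/4}$;
\item[(ii)] $d/C_*\le v_\infty'-v_\infty\le C_*d$;
\item[(iii)] $\nu'([v'_\infty,v_*])\ge\nu([v_\infty,v_*])-C_*\big(d^2(v_*-v_\infty)^{-2}+d^{1/2}\big)$.
\end{itemize}
\end{lemma}

We take $d_0\ll\delta_1^4$. The solutions below lie in $\mathcal T_{C\delta_1}$. Since $\delta_1\ll\delta$, they remain in $\mathcal T_\delta$ after a boost of size $O(\delta_1)$, or after we subtract a free wave of that size. So we may make the estimates in the Galilean frame in which $v_\infty=0$.

\subsubsection{Adding a distant packet}\label{sec:packet}
Fix $\varphi_0\in C_c^\infty$ with $P(\varphi_0)=1$, and let $\varphi(x)=d^{1/2}\varphi_0(d^{1/2}x)$. Then
\[
\norm\varphi_2\sim d^{1/4},\qquad \norm{\varphi_x}_2\sim d^{3/4},\qquad P(\varphi)=d .
\]
For $t_0\ge T$, let $\varphi^\sharp$ be the solution of \eqref{NLS} with $\varphi^\sharp(t_0)=\varphi$. By the conservation laws it is global, with $H^1$ norm $O(d^{1/4})$. Let $\psi'$ be the localized solution whose data are $\psi(0)+\varphi^\sharp(0,\cdot+X)$ plus a multiple of $Y^+$.

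That multiple tends to $0$ as $X\to\infty$. Indeed, suppose that it tends to $\sa_*$ along a sequence, and let $\psi_*$ be the solution with data $\psi(0)+\sa_*Y^+$. On compact time intervals, $\psi_*+\varphi^\sharp(\cdot+X)$ solves \eqref{NLS} up to an error that tends to $0$ in $H^1$. By Gronwall's inequality it approximates $\psi'$ in $H^1$. Hence $\psi_*$ is trapped, and $\sa_*=0$ by Theorem \ref{manifold}. So $\psi'-\psi-\varphi^\sharp(\cdot+X)\to0$ in $C([0,t_0];H^1)$, which gives (i).

We now let $t_0\to\infty$ along a sequence, and take $X$ large enough in terms of $t_0$. From here on, $o(1)$ refers to this sequence, and $\psi'$ will be a late member of it. We have
\[
u'(t_0)=e^{it_0\partial_x^2}u_++\varphi(\cdot+X)+o_{H^1}(1),\qquad v'(t_0)=o(1),\qquad y'(t_0)=o(t_0).
\]
After passing to a subsequence, $\int_{t_0}^\infty\ell'^2dt$ has a limit $\mathfrak d\lesssim\delta^2$. By \eqref{mod}, $|v'(t)|\le\xi_0$ and $|y'(t)|\le\xi_0t$ for $t\ge t_0$, where $\xi_0=C(\mathfrak d+d)$. Our first goal is to show that $\mathfrak d\lesssim d$.

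\subsubsection{Removing the fast radiation}
Write $u_+=h_0+h_1$, where
\[
\hat h_0\in C_c^\infty(\{|\xi|>\xi_0\}),\qquad \norm{h_0}_{H^1}+\norm{h_1}_2\lesssim\delta_1,\qquad \norm{\partial_xh_1}_2\lesssim\delta\xi_0 .
\]
The free wave $h=e^{it\partial_x^2}h_0$ moves at speeds greater than $2\xi_0$. With constants depending on $h_0$, we therefore have $\norm h_{W^{1,\infty}}\lesssim t^{-1/2}$ and $\norm{\omega_1'h}_{H^1}\lesssim t^{-2}$, where $\omega_1'$ is the weight attached to $\psi'$. By \eqref{L6}, $u'$ is bounded in $L^6_tL^\infty_x$. Since $2k-1>3$, H\"older's inequality gives
\begin{equation}\label{tail}
\int_{t_0}^\infty\Big(t^{-2}+t^{-1/2}\big(\norm{u'}_\infty+t^{-1/2}\big)^{2k-1}\Big)dt=o(1).
\end{equation}

The function $\tilde\psi=\psi'-h$ solves the forced equation with $F_0=f(\psi'-h)-f(\psi')$. The $H^1$ norm of $F_0$ is bounded by a multiple of the integrand in \eqref{tail}. So $\epsilon_*=o(1)$ on $[t_0,\infty)$. The parameters of $\tilde\psi$ differ from those of $\psi'$ by $O(t^{-2})$.

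Until the end of the proof of (ii), the symbols $u,\rho,\ell,v,y,\omega_1$ refer to $\tilde\psi$ on $[t_0,\infty)$. Thus
\[
u(t_0)=e^{it_0\partial_x^2}h_1+\varphi(\cdot+X)+o_{H^1}(1),\qquad \ell(t_0)=o(1),\qquad \int_{t_0}^\infty\ell^2dt=\mathfrak d+o(1).
\]
Since $d$ is fixed, every $o(1)$ is eventually smaller than any given power of $d$.

Define the norm
\[
[g]=\inf\Big\{\sum_i\norm{g_i}_2^{1/2}\norm{\partial_xg_i}_2^{1/2}:\ g=\sum_ig_i\Big\},
\]
where the sums are finite. Then $\norm g_\infty\le[g]$, and
\begin{equation}\label{bracket}
\Big|\int a\,\bar g\,\partial_x\tilde g\Big|\lesssim(\norm a_\infty+\norm{a'}_1)\,[g][\tilde g].
\end{equation}
To see this for two summands $g_i$ and $\tilde g_l$, put the derivative on either factor and take the geometric mean of the two bounds.

Let $\BB=\mathfrak d+d+\sup_t[u]^2$, so that $\BB\lesssim\delta^2$. By \eqref{energy} and \eqref{hyp},
\begin{equation}\label{small}
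\sup_t\big(\norm{u_x}_2^2+\ell^2\big)\lesssim\delta^2\xi_0^2+d^{3/2}+\int\ell^3dt+o(1)\lesssim\delta\BB .
\end{equation}
In particular $|v|+|\dot y|\lesssim\BB$. By \eqref{L6} and \eqref{bracket},
\begin{equation}\label{uIM}
\norm{\rho_x}_{L^2_{t,x}}^2+\int\norm u_\infty^6dt+\sup_t\norm u_\infty^2\lesssim\BB .
\end{equation}

\subsubsection{A linear comparison equation}
Let $U=\sech(x-y(t))$, and consider
\begin{equation}\label{lin}
i\Phi_t+\Phi_{xx}+(\rho^k-U)\Phi=0,\qquad t\ge t_0 .
\end{equation}
This flow is well-posed in $H^1$ and conserves $\norm\Phi_2$. We claim that
\begin{equation}\label{linest}
\sup_t\norm{\Phi_x}_2+\norm\Phi_2^{-1}\int\norm{\omega_1\Phi}_{H^1}^2dt\lesssim\norm{\Phi_x(t_0)}_2+\norm{U^{1/2}\Phi(t_0)}_2+\BB\norm\Phi_2 .
\end{equation}
Normalize $\norm\Phi_2=1$ and work on a finite time interval. Put
\[
e=\sup_t\Big(\norm{\Phi_x}_2^2+\int U|\Phi|^2\Big)^{1/2},\qquad \Xi=\int\norm{\omega_1\Phi}_{H^1}^2dt,\qquad \mathsf f=\norm{\Phi\,\partial_x\rho^k}_{L^1_tL^2_x},
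\]
and let $e_0$ be the initial value of the quantity in the supremum. The mass law for $\Phi$ has no source, and the momentum law has the source $|\Phi|^2\partial_x(\rho^k-U)$. We use four estimates.

First, the derivative of $\norm{\Phi_x}_2^2+\int U|\Phi|^2$ is $-\dot y\int U_x|\Phi|^2+2\int\partial_x\rho^k\im\bar\Phi\Phi_x$. Hence
\[
e^2\le e_0^2+C\BB\,\Xi+2\mathsf fe .
\]

Second, apply \eqref{Rchi} to $\Phi$, without the nonlinear term, with $\chi=\eta_R$. The potential contributes $-\int\eta_RU_x|\Phi|^2\ge0$. By \eqref{poin}, this term and $2\norm{\partial_x(\zeta e^{-ivx/2}\Phi)}_2^2$ together control $\norm{\omega_1\Phi}_{H^1}^2$. For $R$ large they also absorb the term $\frac1R\int\zeta^2\mathsf s''|\Phi|^2$. The boundary terms are $O(e+\BB)$, and the modulation terms integrate to $O(\BB(1+e))$. Hence
\[
\Xi\lesssim e+\BB+\mathsf f .
\]

Third, \eqref{IM} with $u_1=u_2=\Phi$ gives $\int\norm\Phi_\infty^6dt\lesssim e+\Xi+\mathsf f$.

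Fourth, by H\"older's inequality and \eqref{uIM},
\[
\mathsf f\lesssim\norm{\rho_x}_{L^2_{t,x}}\norm{\rho^{k-1}}_{L^3_tL^\infty_x}\norm\Phi_{L^6_tL^\infty_x}\lesssim\BB^{k-2}\,\BB^{5/6}(e+\BB+\mathsf f)^{1/6}.
\]

Since $k>2$ and $\BB\lesssim\delta^2$, the fourth estimate gives $\mathsf f\le\frac14(e+\BB)$. The first two then give $e+\Xi\lesssim e_0+\BB$, which is \eqref{linest}.

\subsubsection{The size of the push}
Let $\Phi_1$ and $\Phi_2$ solve \eqref{lin} with data $e^{it_0\partial_x^2}h_1$ and $\varphi(\cdot+X)$. By \eqref{linest},
\[
\norm{\Phi_1}_2\lesssim\delta,\quad \norm{\partial_x\Phi_1}_2\lesssim\delta\BB,\qquad \norm{\Phi_2}_2\lesssim d^{1/4},\quad \norm{\partial_x\Phi_2}_2\lesssim d^{3/4}+d^{1/4}\BB,
\]
and $\int\norm{\omega_1\Phi_i}_{H^1}^2dt\lesssim\BB$ for $i=1,2$.

The remainder $\Phi_3=u-\Phi_1-\Phi_2$ solves \eqref{lin} with right-hand side $F-Uu$, and its data are $o(1)$. By \eqref{Fj},
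\[
\frac d{dt}\norm{\Phi_3}_2^2\lesssim\ell^2+\norm{\omega_1\Phi_1}_2^2+\norm{\omega_1\Phi_2}_2^2+\epsilon .
\]
So $\norm{\Phi_3}_2^2\lesssim\BB$, while $\norm{\partial_x\Phi_3}_2^2\lesssim\delta\BB$ by \eqref{small}. Therefore
\begin{equation}\label{pieces}
[\Phi_1]^2+[\Phi_3]^2\lesssim\delta^{1/2}\BB,\qquad [\Phi_2]^2\lesssim d+\delta\BB .
\end{equation}
Now use Lemma \ref{lem:loc} with the zero correction, together with \eqref{bracket} and \eqref{small}. It gives $\mathfrak d\lesssim\sup[u]^2+\delta\BB$. With \eqref{pieces} we get $\BB\lesssim d+\delta^{1/2}\BB$, that is,
\[
\BB\lesssim d .
\]
By \eqref{mod}, this gives the upper bound in (ii).

For the lower bound, we use that $P(\tilde\psi)=\frac v2M(Q)+P(u)$ is constant up to $o(1)$. By \eqref{bracket} and \eqref{pieces},
\[
P(u(t))=P(\Phi_2(t))+O(\delta^{1/4}d),\qquad P(\Phi_2(t_0))=d .
\]
It remains to see that $\Phi_2$ gives up its momentum. Let $a(z)\le0$ be smooth, with $a=z$ for $z\le-1$, $a'=0$ for $z\ge0$, and $0\le a'\le1$. The derivative of $\int(1-a'(x-y))|\Phi_2|^2$ is $O(\norm{\omega_1\Phi_2}_{H^1}^2)$, so this integral stays $O(d)$. Next, $\int a(x-y)|\Phi_2|^2$ is finite and never positive. Its derivative is
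\[
\int a'\big(2\im\bar\Phi_2\partial_x\Phi_2-\dot y|\Phi_2|^2\big)=2P(\Phi_2)+O(d^{5/4}).
\]
Hence $\liminf_{t\to\infty}P(\Phi_2)\le Cd^{5/4}$. It follows that $v_\infty'\gtrsim d$, which proves (ii).

\subsubsection{The velocity distribution}
Apply \eqref{leak} to $\psi'$ on $[t_0,\infty)$. At time $t_0$ the packet is to the left of the soliton. So
\begin{equation}\label{right}
\nu'([v_\infty',\infty))=\nu([0,\infty))+O(d).
\end{equation}
Let $\Pi=\mathbf 1_{(v_*,\infty)}(2D)$. For $C_*$ large we have $v_*\ge2\xi_0$. The function $u'-h$ differs from $\Phi_1+\Phi_2+\Phi_3$ by $O(t^{-2})$, so
\[
\norm{\Pi(u_+'-u_+)}_2\le\norm{\Pi h_1}_2+\sup_t\norm{\Pi(\Phi_1+\Phi_2+\Phi_3)}_2\lesssim d/v_*+d^{1/4}.
\]

We also claim that $\Pi(u_+'-u_+)$ tends weakly to $0$ along the sequence. Let $\tilde h$ be a free wave whose Fourier transform lies in $C_c^\infty(\{|\xi|>\xi_0\})$. By \eqref{ueq}, $\frac d{dt}(u',\tilde h)$ is bounded by a multiple of the integrand in \eqref{tail}. Hence
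\[
(u_+',\tilde h(0))=(u'(t_0),\tilde h(t_0))+o(1)=(u_+,\tilde h(0))+o(1),
\]
which proves the claim. Consequently,
\[
\nu'((v_*,\infty))=\norm{\Pi u_+}_2^2+\norm{\Pi(u_+'-u_+)}_2^2+o(1)\le\nu((v_*,\infty))+C\big(d^2/v_*^2+d^{1/2}\big).
\]
Subtracting this from \eqref{right} gives (iii). Lemma \ref{lem:push} is proved. \qed

\subsection{The first solution}
Fix a small $\mu_0>0$, with $\mu_0^{1/2}\ll\delta_1$, and let $\varkappa>0$ be much smaller. Let $\varphi_1\in C_c^\infty$ with $\norm{\varphi_1}_2=1$. As in \S\ref{sec:packet}, with the standing wave in place of $\psi$, we obtain for $X\to\infty$ localized solutions with
\[
u(0)=(\mu_0\varkappa)^{1/2}\varphi_1(\varkappa(\cdot-X))+o_{H^1}(1),\qquad v(0)=o(1).
\]
Put $e^2=\sup_t(\norm{u_x}_2^2+\ell^2)$ and $\mathfrak d=\int_0^\infty\ell^2dt$. By \eqref{energy} and \eqref{hyp}, $e^2\lesssim\mu_0\varkappa^2+e\mathfrak d$ for $X$ large. By Lemma \ref{lem:loc} and \eqref{mod}, $\mathfrak d\lesssim\delta e+o(1)$. Hence $e^2\lesssim\mu_0\varkappa^2$ and $|v_\infty|+\mathfrak d\lesssim\varkappa$.

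By \eqref{leak}, $\nu([v_\infty,\infty))\ge\mu_0-C\varkappa$. By Chebyshev's inequality, $\nu((v_*,\infty))\le\mu_0/4$ for $v_*=v_\infty+C\varkappa$ with $C$ large. So, for $\varkappa$ small, we have a localized solution $\psi^{(1)}$ with
\[
v_*-v_\infty^{(1)}=C\varkappa,\qquad \nu^{(1)}([v_\infty^{(1)},v_*])\ge\mu_0/2 .
\]

\subsection{Conclusion}
Choose $\vartheta>0$, independently of $\varkappa$, so that $C_*\vartheta\le\frac12$ and $C_*\vartheta^2\sum_nn^{-4/3}\le\mu_0/8$. We construct localized solutions $\psi^{(n)}$ by induction. Given $\psi^{(n)}$, put
\[
\varkappa_n=v_*-v_\infty^{(n)}>0,\qquad d_n=\vartheta n^{-2/3}\varkappa_n .
\]
Choose $t_n\ge t_{n-1}+1$ so large that $|v^{(n)}(t_n)-v_\infty^{(n)}|\le1/n$ and
\[
\int_{|x-v_*t_n|\le\varkappa_nt_n}|u^{(n)}(t_n)|^2dx\ge\nu^{(n)}([v_\infty^{(n)},v_*])-\mu_0/8 .
\]
Then let $\psi^{(n+1)}$ be given by Lemma \ref{lem:push} with $d=d_n$ and $T=t_n$.

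By (ii), $0<\varkappa_{n+1}\le(1-\vartheta n^{-2/3}/C_*)\varkappa_n$. So $\varkappa_n\lesssim\varkappa e^{-c\vartheta n^{1/3}}$, and $\sum_nd_n^{1/4}\le C(\vartheta)\varkappa^{1/4}$. Take $\varkappa$ small in terms of $\vartheta$ and $\mu_0$. Then (i) keeps all the data in the ball $\norm r_{H^1}\lesssim\mu_0^{1/2}$, so the induction continues. Moreover, (iii) gives $\nu^{(n)}([v_\infty^{(n)},v_*])\ge\mu_0/4$ for all $n$.

By (i), the data $\psi^{(n)}(0)$ converge in $H^1$ to a point of $\mathcal N$. The corresponding solution $\psi$ satisfies
\[
\norm{\psi(t_n)-\psi^{(n)}(t_n)}_{H^1}\le C_*\sum_{i\ge n}d_i^{1/4}\longrightarrow0 .
\]
Hence $v_\infty=v_*$ and $\norm{u(t_n)-u^{(n)}(t_n)}_2\to0$. Since $\varkappa_n\to0$, for every $\varepsilon>0$ we get
\[
\limsup_{t\to\infty}\int_{|x-v_\infty t|\le\varepsilon t}|u(t,x)|^2dx\ge\mu_0/8 .
\]
For a free wave with data $h\in L^2$, the corresponding limit is $\norm{\mathbf 1_{[v_\infty-\varepsilon,v_\infty+\varepsilon]}(2D)h}_2^2$, which tends to $0$ with $\varepsilon$. So $u$ does not scatter. As $\mu_0$ can be arbitrarily small, Theorem \ref{counter} follows. \qed

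\end{document}
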